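\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\setlist[enumerate,1]{label=(\roman*),font=\normalfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ityp}{I_{\mathrm{typ}}}
\newcommand{\Imean}{I_{\mathrm{mean}}}
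\newcommand{\Iann}{I_{\mathrm{ann}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Large deviations of the mean overlap distribution\\ of mixed $p$-spin glasses at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Sherrington--Kirkpatrick model and all mixed even $p$-spin models, at any temperature and in any external field. We prove that the joint law of the overlaps of finitely many replicas, averaged over the disorder, satisfies a large deviation principle, and we give a Parisi-type formula for its rate function. In general, this is not the rate function of a typical sample. For the Sherrington--Kirkpatrick model without field at inverse temperature $\beta<1$, the typical decay rate of the probability of an overlap $q$ leaves its annealed value at $\beta=1/(1+|q|)$, whereas the mean decay rate does so at $\beta=1/\sqrt{1+|q|}$.
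\end{abstract}

\tableofcontents

\section{Introduction}

The Sherrington--Kirkpatrick (SK) model \cite{SK} is a system of $N$ spins with values $\pm1$, in which each pair of spins interacts through its own Gaussian coupling. The couplings, called the disorder, are drawn first. Configurations, called replicas, are then sampled independently from the resulting Gibbs measure. Mixed $p$-spin models are built in the same way, with interactions between larger groups of spins.

Since the work of Parisi \cite{Parisi}, the order parameter of these models has been understood as the law of the overlap of two replicas, averaged over the disorder. We ask how much mass this law gives to an atypical value. Chataignier and Pain \cite{CP} answered this question at high temperature for branching Brownian motion (BBM), a hierarchical substitute for a spin glass. They found that the average can be dominated by rare samples, and that it has a phase transition of its own. Here we determine the exponential rate for the spin glass models themselves, at all temperatures.

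\subsection{Definitions and previous results}

Let $\xi(x)=\sum_{p\ge2\text{ even}}\beta_p^2x^p$, with $0<\sum_p2^p\beta_p^2<\infty$, and set $\theta(x)=x\xi'(x)-\xi(x)$. The \emph{overlap} of two configurations $\sigma,\sigma'\in\Sigma_N=\{-1,1\}^N$ is $R(\sigma,\sigma')=\sigma\cdot\sigma'/N$. Let $H_N$ be the centered Gaussian process on $\Sigma_N$ with covariance $N\xi(R(\sigma,\sigma'))$. Given an external field $h\in\R$, the \emph{Gibbs measure} is
\[
G_N(\sigma)=\frac1{Z_N}\exp\Bigl(H_N(\sigma)+h\sum_{i=1}^N\sigma_i\Bigr),
\]
where $Z_N$ is the normalizing constant. The temperature is included in $\xi$. The SK model at inverse temperature $\beta$ corresponds to $\xi(x)=\beta^2x^2/2$, and its critical point for $h=0$ is $\beta=1$. The \emph{overlap distribution} is the random probability measure
\[
\nu_N=G_N^{\otimes2}\bigl(R(\sigma^1,\sigma^2)\in\cdot\,\bigr),
\]
and the \emph{mean overlap distribution} is $\E\nu_N$.

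We write $\cM(B)$ for the set of probability measures on $B$, with the weak topology. For $\zeta\in\cM([0,1])$, let $\Phi_\zeta$ solve the Parisi equation
\begin{equation}\label{eq:pde}
\partial_q\Phi_\zeta=-\frac{\xi''(q)}2\bigl(\partial_x^2\Phi_\zeta+\zeta([0,q])(\partial_x\Phi_\zeta)^2\bigr),\qquad \Phi_\zeta(1,x)=\log(2\cosh x),
\end{equation}
and set $\Theta(\zeta)=\frac12\int_0^1\zeta([0,q])\theta'(q)\,\dd q$. The Parisi formula, proved by Guerra \cite{Guerra} and Talagrand \cite{Tal06}, states that $N^{-1}\log Z_N$ converges to the minimum of $\Phi_\zeta(0,h)-\Theta(\zeta)$. The minimizer is unique \cite{AC}. Aronow and Lopatto \cite{AL} recently showed that it is the limit of $\E\nu_N$, up to taking absolute values when $h=0$.

Large deviations of the overlap are understood for a typical sample. Using Panchenko's formula for constrained replicas \cite{PanVec}, Ben Arous and Jagannath \cite{BJ} showed that, almost surely, $\nu_N$ satisfies a large deviation principle at speed $N$ with a deterministic rate function $\Ityp$. For $\E\nu_N$, to our knowledge, only bounds were available: Talagrand's exponential inequalities at high temperature \cite{Tal00}, and those that follow from the typical behavior by concentration of measure (see Remark~\ref{rem:zeros}). They give neither the existence of a rate nor its value.

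Our formula involves the following functional. Let $k\ge1$ and $n\in(0,\infty)^k$, and let $\eta$ be a random vector in $\R^k$ taking finitely many values. Let $\cA_k$ be the set of pairs $(Q,\zeta)$, where $Q$ is a positive semidefinite $k\times k$ matrix with $Q_{jj}\le1$, and $\zeta=(\zeta_1,\dots,\zeta_k)$ with $\zeta_j\in\cM([Q_{jj},1])$. We set
\begin{equation}\label{eq:P}
\cP_{n,\eta}(Q,\zeta)=\E_\eta\log\E_z\exp\Bigl(-\sum_{j}n_j\Phi_{\zeta_j}(Q_{jj},\eta_j+z_j)\Bigr)+\sum_jn_j\Theta(\zeta_j)-\frac12\sum_{j,j'}n_jn_{j'}\theta(Q_{jj'}),
\end{equation}
where $z$ is a centered Gaussian vector with covariance $(\xi'(Q_{jj'}))_{j,j'}$, and
\begin{equation}\label{eq:Lambda}
\Lambda(n,\eta)=\sup_{(Q,\zeta)\in\cA_k}\cP_{n,\eta}(Q,\zeta).
\end{equation}

A subscript on $\E$ indicates the variables being integrated. Scalar functions act on matrices entry by entry. By the Schur product theorem, $\xi'$, $\xi''$ and $\theta$ preserve positive semidefiniteness. The letter $C$ stands for constants that do not depend on $N$.

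\subsection{Main results}

The \emph{type} of $r$ configurations $\sigma^1,\dots,\sigma^r\in\Sigma_N$ is the empirical measure $\hat\mu_N=N^{-1}\sum_i\delta_{(\sigma_i^1,\dots,\sigma_i^r)}$. It determines all their overlaps and magnetizations. Given $\mu\in\cM(\{-1,1\}^r)$, let $\cH(\mu)$ be its Shannon entropy and let $\tau$ be a random vector with law $\mu$. Define
\begin{equation}\label{eq:K}
\cK(\mu)=\inf_{k,n,u}\Bigl\{\Lambda(n,\eta^u)+\sum_{j=1}^k\sum_{l=1}^rn_j\theta(u_{jl})\Bigr\},\qquad \eta^u_j=h+\sum_{l=1}^r\xi'(u_{jl})\tau_l,
\end{equation}
where the infimum is over $k\ge1$, $u\in[-1,1]^{k\times r}$ and $n\in(0,\infty)^k$ with $\sum_jn_j=r$. Finally, set
\begin{equation}\label{eq:I}
\cI(\mu)=-\cH(\mu)-h\sum_{l=1}^r\E[\tau_l]-\frac12\sum_{l,l'=1}^r\xi(\E[\tau_l\tau_{l'}])-\cK(\mu).
\end{equation}

\begin{theorem}\label{thm:ldp}
Let $\xi$ be as above and $h\in\R$.
\begin{enumerate}
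\item For every $r\ge1$, the function $\cI$ is finite and continuous. If $\mu_N$ is a possible value of $\hat\mu_N$ and $\mu_N\to\mu$, then
\[
\frac1N\log\E\bigl[G_N^{\otimes r}(\hat\mu_N=\mu_N)\bigr]\xrightarrow[N\to\infty]{}-\cI(\mu).
\]
\item Take $r=2$ and set $\Imean(q)=\min\{\cI(\mu):\E[\tau_1\tau_2]=q\}$. This function is continuous on $[-1,1]$. If $q_N$ is a possible value of the overlap and $q_N\to q$, then
\[
\frac1N\log\E\bigl[\nu_N(\{q_N\})\bigr]\xrightarrow[N\to\infty]{}-\Imean(q).
\]
\end{enumerate}
In particular, the law of $\hat\mu_N$ under $\E G_N^{\otimes r}$ and the measure $\E\nu_N$ satisfy large deviation principles at speed $N$, with rate functions $\cI$ and $\Imean$.
\end{theorem}

By the contraction principle, the theorem also covers the full overlap matrix of $r$ replicas. With $r=3$, for instance, it gives the rate at which violations of ultrametricity become unlikely in the mean.

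Our second result shows that $\Imean$ and $\Ityp$ differ, already in the SK model at high temperature. We compare both with
\[
\Iann(q)=\frac{1+q}2\log(1+q)+\frac{1-q}2\log(1-q)-\frac{\beta^2q^2}2,
\]
the rate obtained by averaging the numerator and the denominator of $\nu_N$ separately.

\begin{theorem}\label{thm:sk}
Consider the SK model with $h=0$ and $0<\beta<1$, and let $q\in[-1,1]$.
\begin{enumerate}
\item If $\beta(1+|q|)\le1$, then $\Ityp(q)=\Iann(q)$. Otherwise, $\Ityp(q)>\Iann(q)$.
\item If $\beta^2(1+|q|)\le1$, then $\Imean(q)=\Iann(q)$. Otherwise, $\Imean(q)>\Iann(q)$.
\end{enumerate}
In particular, $\Imean(q)<\Ityp(q)$ whenever $(1+|q|)^{-1}<\beta\le(1+|q|)^{-1/2}$.
\end{theorem}

\begin{remark}\label{rem:zeros}
For general $\xi$ and $h$, the logarithm of $\nu_N(\{q_N\})$ is a $4\sqrt{N\xi(1)}$-Lipschitz function of a standard Gaussian vector. Jensen's inequality, Gaussian concentration and the bound $x\le x^s$ for $x,s\in(0,1]$ give
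\[
\sup_{s\in[0,1]}\bigl(s\Ityp(q)-8\xi(1)s^2\bigr)\le\Imean(q)\le\Ityp(q).
\]
Thus the two rate functions always have the same zeros.
\end{remark}

\subsection{Comments, related literature and heuristics}

\paragraph{Motivations.}
In physics, the cost of an atypical overlap is computed from the free energy of coupled replicas, following Franz, Parisi and Virasoro \cite{FPV}. This free energy describes $\Ityp$. Billoire, Franz and Marinari \cite{BFM} compared such computations with simulations of the tail of the overlap distribution of the SK model. Theorem~\ref{thm:sk} shows that an average over samples can decay at a different rate, and Theorem~\ref{thm:ldp} identifies that rate.

For BBM with critical inverse temperature $\beta_c$, the thresholds found in \cite{CP} are $\beta_c/2$ for the typical overlap distribution and $\beta_c/\sqrt3$ for the mean. Theorem~\ref{thm:sk} is the counterpart of this phenomenon, with thresholds that now depend on the overlap. Unlike \cite{CP}, we work only at the exponential scale and do not obtain polynomial corrections.

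\paragraph{Mean overlap distribution.}
The numerator of a product of $r$ Gibbs weights can be absorbed into the law of the disorder. This is the planting trick (see e.g.\ \cite{ACO}), which plays the role of the spine change of measure in \cite{CP}. What remains is a negative moment $\E\widetilde Z_N^{-r}$, where $\widetilde Z_N$ contains a ferromagnetic attraction toward the planted configurations. The typical size of such a partition function is known \cite{Chen14,CI}: it is a maximum of partition functions in external fields, indexed by the overlaps $u$ with the planted configurations.

For the negative moment, the disorder has to make all of these small at once, and the optimization over $u$ cannot simply be taken out of the expectation. Instead, we share the exponent $r$ among several values of $u$. The shares $n_j$ in \eqref{eq:K} are Lagrange multipliers. There is no duality gap, because a Gaussian measure tilted by negative powers of partition functions is uniformly log-concave.

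In the setting of Theorem~\ref{thm:sk} with $q\ge0$, the planted pair acts on the sites where its two members agree as a Curie--Weiss interaction of inverse temperature $\beta^2(1+q)$. The second threshold is the point where this interaction creates a magnetization, so that the denominator starts to feel the planting.

\paragraph{Negative moments.}
Positive moments of $Z_N$ were computed by Talagrand \cite{Tal07}. In zero field, Dotsenko, Franz and M\'ezard \cite{DFM} predicted that negative moments are given by the typical free energy. This was proved in \cite{Tal07,Jag}, and again by Chen \cite{Chen23}, who used the convexity of $\log Z_N$ in the disorder. We need joint negative moments of several partition functions, in different site-dependent fields and with a common disorder. They are computed in Proposition~\ref{prop:joint}.

The lower bound there is Guerra's interpolation \cite{Guerra}. The upper bound follows the scheme of Aizenman, Sims and Starr \cite{ASS} as implemented by Panchenko \cite{Pan}, with one change. The perturbation that enforces the Ghirlanda--Guerra identities is averaged \emph{inside} the exponential, so the tilt of the disorder does not affect its law. The price is that each system may split into several phases. We exclude this by combining a stability condition of de Almeida--Thouless type with the mountain pass theorem, in variables borrowed from Mourrat \cite{Mourrat}.

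\subsection{Organization of the paper}

Section~\ref{sec:prelim} gathers Gaussian tools and known facts on the Parisi equation and on Ruelle cascades. Section~\ref{sec:ldp} deduces Theorem~\ref{thm:ldp} from Proposition~\ref{prop:joint}, and then proves that proposition in three steps. Section~\ref{sec:sk} proves the two parts of Theorem~\ref{thm:sk}.

\section{Preliminary results}\label{sec:prelim}

\subsection{The model and Gaussian interpolation}

We realize the Hamiltonian as $H_N(\sigma)=g\cdot e_\sigma$, where $g$ is a finite-dimensional standard Gaussian vector and $|e_\sigma|^2=N\xi(1)$. For any deterministic function $c$, the quantity $\log\sum_\sigma\e^{H_N(\sigma)+c(\sigma)}$ is then a smooth, convex and $\sqrt{N\xi(1)}$-Lipschitz function of $g$.

Let $P_{j,\omega}$, $j\le k$, be positive measures on a finite set, depending on an auxiliary random variable $\omega$, whose total masses have integrable logarithms. For $X=(X_j(\sigma))_{j,\sigma}$, set
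\[
F(X)=\sum_jn_j\E_\omega\log\int\e^{X_j}\,\dd P_{j,\omega}.
\]
Let $G_{j,\omega}$ be the probability measure proportional to $\e^{X_j}P_{j,\omega}$. Write $\langle\cdot\rangle_j$ for the average of $(\sigma,\sigma')$ under $\E_\omega[G_{j,\omega}^{\otimes2}]$, and $\langle\cdot\rangle_{j,j'}$ for its average under $\E_\omega[G_{j,\omega}]\otimes\E_\omega[G_{j',\omega}]$. Suppose that $X^s$ is a centered Gaussian vector whose covariance is affine in $s$, with slope $c_{jj'}(\sigma,\sigma')$. Gaussian integration by parts gives
\begin{equation}\label{eq:interp}
\frac{\dd}{\dd s}\log\E\e^{-F(X^s)}=\frac12\bE\Bigl[\sum_{j,j'}n_jn_{j'}\langle c_{jj'}(\sigma,\sigma')\rangle_{j,j'}-\sum_jn_j\langle c_{jj}(\sigma,\sigma)-c_{jj}(\sigma,\sigma')\rangle_j\Bigr],
\end{equation}
where $\bE$ is the expectation tilted by $\e^{-F(X^s)}$. In particular, a uniformly $o(1)$ change of covariance changes $\log\E\e^{-F}$ by $o(1)$.

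\subsection{Change of measure and negative moments}

For $\sigma^1,\dots,\sigma^r\in\Sigma_N$, define the planted partition function
\[
\widetilde Z_N=\sum_{\sigma\in\Sigma_N}\exp\Bigl(H_N(\sigma)+h\sum_i\sigma_i+N\sum_{l=1}^r\xi(R(\sigma,\sigma^l))\Bigr).
\]
Translating $g$ by $\sum_le_{\sigma^l}$, we obtain
\begin{equation}\label{eq:plant}
\E\Bigl[\prod_{l=1}^rG_N(\sigma^l)\Bigr]=\exp\Bigl(h\sum_{l,i}\sigma_i^l+\frac N2\sum_{l,l'}\xi(R(\sigma^l,\sigma^{l'}))\Bigr)\,\E\bigl[\widetilde Z_N^{-r}\bigr].
\end{equation}

\begin{lemma}\label{lem:dual}
Let $F_1,\dots,F_k$ be smooth, convex and $L$-Lipschitz functions of a standard Gaussian vector, and let $r>0$. Then
\[
\log\E\e^{-r\max_jF_j}\ge\min_n\log\E\e^{-\sum_jn_jF_j}-rL\sqrt k,
\]
where the minimum is over $n\in[0,\infty)^k$ with $\sum_jn_j=r$.
\end{lemma}

\begin{proof}
Let $n$ be a minimizer, let $\bE$ be the expectation tilted by $\e^{-\sum_jn_jF_j}$, and set $f=\max_j\bE F_j$. The derivative in $n_j$ of the minimized function is $-\bE F_j$. Hence $\bE F_j=f$ whenever $n_j>0$, and $\sum_jn_j\bE F_j=rf$. Since $\sum_jn_jF_j$ is convex, the Brascamp--Lieb inequality \cite{BL} shows that each $F_j$ has variance at most $L^2$ under $\bE$. Therefore $\bE\max_jF_j\le f+L\sqrt k$. By Jensen's inequality,
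\[
\frac{\E\e^{-r\max_jF_j}}{\E\e^{-\sum_jn_jF_j}}=\bE\exp\Bigl(\sum_jn_jF_j-r\max_jF_j\Bigr)\ge\e^{-rL\sqrt k}.\qedhere
\]
\end{proof}

Let $W$ be a finite sum of exponentials of affine functions of $g$. By \cite[Theorem~1]{Chen23}, the function $a\mapsto a^{-1}\log\E W^a$, extended by $\E\log W$ at $0$, is convex on $\R$. Comparing its values at $0$ and $-2$ with those at $1$ and $2$ gives
\begin{equation}\label{eq:chen}
\E\log W\ge\log\E W-\tfrac12\delta(W),\qquad \log\E W^{-2}\le-2\log\E W+3\delta(W),
\end{equation}
where $\delta(W)=\log(\E[W^2]/(\E W)^2)$.

\subsection{The Parisi equation}\label{sec:parisi}

Set $T=\xi'(1)$. For a compactly supported $\rho\in\cM([0,\infty))$, let $\Psi_\rho$ solve
\[
\partial_t\Psi_\rho=-\tfrac12\bigl(\partial_x^2\Psi_\rho+\rho([0,t])(\partial_x\Psi_\rho)^2\bigr),\qquad \Psi_\rho(t,x)=\log(2\cosh x)-t/2\quad\text{for }t\ge\max\supp\rho,
\]
and put $\psi_\rho=\Psi_\rho(0,\cdot)$. This is a time change of \eqref{eq:pde}. If $\xi'_\#\zeta$ is the image of $\zeta$ under $\xi'$, and $\rho^{+c}$ is the translate of $\rho$ by $c\ge0$, then
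\begin{equation}\label{eq:shift}
\Phi_\zeta(q,x)=\Psi_{\xi'_\#\zeta}(\xi'(q),x)+T/2,\qquad \Psi_{\rho^{+c}}(c,x)=\psi_\rho(x)-c/2.
\end{equation}
We use the following known facts, for $\rho\in\cM([0,T])$ and $t\in[0,T]$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The function $\Psi_\rho(t,\cdot)$ is smooth, even and at least $-T/2$, with $|\partial_x\Psi_\rho|<1$ and $\partial_x^2\Psi_\rho>0$. Each of its derivatives is bounded uniformly in $(\rho,t,x)$. The function and these derivatives are continuous in $(\rho,t,x)$. See \cite{ACprop,AC,JT}.
\item\label{P2} The map $(\rho,x)\mapsto\Psi_\rho(t,x)$ is jointly convex, and $\rho\mapsto\psi_\rho(x)$ is strictly convex for every $x$. See \cite[Theorem~4]{AC}.
\item\label{P3} Let $\dd X_t=\rho([0,t])\partial_x\Psi_\rho(t,X_t)\,\dd t+\dd B_t$, where $B$ is a Brownian motion and $X_0=x$. Set $\Gamma_\rho(t,x)=\E[\partial_x\Psi_\rho(t,X_t)^2]$. Then
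\begin{gather*}
\partial_t\Gamma_\rho(t,x)=\E[\partial_x^2\Psi_\rho(t,X_t)^2],\qquad \psi_\rho''(x)=1-\int\Gamma_\rho(t,x)\,\rho(\dd t),\\
\frac{\dd}{\dd s}\Big|_{s=0^+}\psi_{\rho+s(\rho'-\rho)}(x)=-\frac12\int\Bigl(\int_0^t\Gamma_\rho(t',x)\,\dd t'\Bigr)(\rho'-\rho)(\dd t).
\end{gather*}
The first two identities follow from It\^o's formula. For the third, see \cite{Chen17}.
\end{enumerate}
By \ref{P1}, $\Phi_\zeta$ is nonnegative and $1$-Lipschitz in $x$. Hence, for any coupling of $\eta$ and $\eta'$,
\begin{equation}\label{eq:lip}
|\Lambda(n,\eta)-\Lambda(n,\eta')|\le\sum_jn_j\E|\eta_j-\eta_j'|.
\end{equation}

\subsection{Ghirlanda--Guerra identities and Ruelle cascades}\label{sec:gg}

Consider a random positive semidefinite array $(R_{ll'})_{l,l'\ge1}$ with a constant deterministic diagonal, whose law is invariant under finite permutations of the indices. We call it a \emph{GG array} if, for all $\ell,p\ge1$ and every bounded measurable function $f$ of $(R_{ll'})_{l,l'\le\ell}$,
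\begin{equation}\label{eq:gg}
\ell\,\E[fR_{1,\ell+1}^p]=\E[f]\,\E[R_{12}^p]+\sum_{l=2}^\ell\E[fR_{1l}^p].
\end{equation}
In a GG array, $R_{12}\ge0$ almost surely, by Talagrand's positivity principle. Moreover, by Panchenko's ultrametricity theorem, the law of the off-diagonal entries is determined by the law $\zeta$ of $R_{12}$. See \cite[Theorems~2.13, 2.14 and 2.16]{Pan}. By compactness, this law depends continuously on $\zeta$.

Let $\zeta\in\cM([q,1])$ have finite support and an atom at $1$; such measures are dense in $\cM([q,1])$. The Ruelle cascade associated with $\zeta$ consists of random weights $(w_\alpha)$ with sum $1$ on a countable set, and of a kernel $q_{\alpha\alpha'}\in\supp\zeta$ with $q_{\alpha\alpha}=1$. Indices sampled from the weights generate a GG array in which $R_{12}$ has law $\zeta$. Let $z_i(\alpha)$, $i\ge1$, and $y(\alpha)$ be independent centered Gaussian processes, with covariances $\xi'(q_{\alpha\alpha'})-\xi'(q)$ and $\theta(q_{\alpha\alpha'})-\theta(q)$ respectively. Then, for $x\in\R^L$,
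\begin{equation}\label{eq:rpc}
\E\log\sum_\alpha w_\alpha\prod_{i=1}^L2\cosh(x_i+z_i(\alpha))=\sum_{i=1}^L\Phi_\zeta(q,x_i),\qquad \E\log\sum_\alpha w_\alpha\e^{\sqrt Ly(\alpha)}=L\Theta(\zeta).
\end{equation}
See \cite[Theorems~2.9 and 2.10, and Section~3.1]{Pan}.

Finally, we recall the standard perturbation. Let $X_p$, $p\ge1$, be centered Gaussian processes on $\Sigma_N$ with covariances $R(\sigma,\sigma')^p$, and let $x_p$ be uniform on $[1,2]$, all independent. With $\omega=(x,X)$ and $s_N=N^{1/4}$, set
\begin{equation}\label{eq:pert}
Y_\omega(\sigma)=s_N\sum_{p\ge1}2^{-p}x_pX_p(\sigma).
\end{equation}
Let $P$ be a deterministic probability measure on $\Sigma_N$, and let $\langle\cdot\rangle$ be the average over replicas drawn from the measure proportional to $\e^{Y_\omega}P$. Given $x$, the corresponding log-partition function has standard deviation $O(s_N)$. So \cite[Theorem~3.3]{Pan} gives $\E_\omega\langle|X_p-\E_X\langle X_p\rangle|\rangle=o(s_N)$ for each $p$, uniformly in $P$. Write $R_{ll'}=R(\sigma^l,\sigma^{l'})$ and integrate $\E_X\langle fX_p(\sigma^1)\rangle$ by parts. We obtain
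\begin{equation}\label{eq:ggN}
\E_x\Bigl|\ell\,\E_X\langle fR_{1,\ell+1}^p\rangle-\E_X\langle f\rangle\,\E_X\langle R_{12}^p\rangle-\sum_{l=2}^\ell\E_X\langle fR_{1l}^p\rangle\Bigr|\xrightarrow[N\to\infty]{}0,
\end{equation}
uniformly in $P$ and in deterministic functions $f\colon\Sigma_N^\ell\to[-1,1]$. The function $f$ need not depend on the overlaps only.

Write $\hat\sigma=\sigma/\sqrt N$ and $X_1(\sigma)=g'\cdot\hat\sigma$, with $g'$ standard Gaussian. For a deterministic unit vector $e$, another integration by parts gives
\begin{equation}\label{eq:pin}
\E_X\bigl\langle(e\cdot\hat\sigma-\langle e\cdot\hat\sigma\rangle)^2\bigr\rangle=\frac2{s_Nx_1}\E_X\bigl[(e\cdot g')\langle e\cdot\hat\sigma\rangle\bigr]\le\frac2{s_N}.
\end{equation}

\section{Proof of Theorem~\ref{thm:ldp}}\label{sec:ldp}

The main ingredient is the following formula for joint negative moments.

\begin{proposition}\label{prop:joint}
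Let $n\in(0,\infty)^k$. For each $N$, let $\eta(1),\dots,\eta(N)$ be deterministic vectors in a fixed finite subset of $\R^k$, whose empirical measure converges to the law of $\eta$. Set
\[
Z_{N,j}=\sum_{\sigma\in\Sigma_N}\exp\Bigl(H_N(\sigma)+\sum_i\eta_j(i)\sigma_i\Bigr),\qquad \Lambda_N=\frac1N\log\E\prod_{j=1}^kZ_{N,j}^{-n_j}.
\]
Then $\Lambda_N\to\Lambda(n,\eta)$ as $N\to\infty$.
\end{proposition}

It follows from Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:merge} below. We first deduce the theorem.

\subsection{Reduction to joint negative moments}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
There are $\e^{N\cH(\mu)+o(N)}$ tuples $(\sigma^1,\dots,\sigma^r)$ of type $\mu_N$. They have the same mean Gibbs weight, since the model is invariant in law under permutations of the sites. Fix one of them. By \eqref{eq:plant}, the convergence in (i) amounts to
\begin{equation}\label{eq:goal}
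\frac1N\log\E\widetilde Z_N^{-r}\xrightarrow[N\to\infty]{}\cK(\mu).
\end{equation}
Since $\xi$ is convex on $[-1,1]$, for $x,u\in[-1,1]$ we have
\begin{equation}\label{eq:Delta}
0\le\Delta(x,u):=\xi(x)-x\xi'(u)+\theta(u)\le\xi''(1)(x-u)^2/2.
\end{equation}
For $u\in[-1,1]^r$, define
\[
F_u=\log\sum_\sigma\exp\Bigl(H_N(\sigma)+\sum_i\Bigl(h+\sum_l\xi'(u_l)\sigma_i^l\Bigr)\sigma_i\Bigr)-N\sum_l\theta(u_l).
\]

\textbf{Upper bound:} By \eqref{eq:Delta}, $\log\widetilde Z_N\ge F_u$ for every $u$. Take $(k,n,u)$ as in \eqref{eq:K}, and call $u_j$ the rows of $u$. Then $\widetilde Z_N^{-r}\le\exp(-\sum_jn_jF_{u_j})$. By Proposition~\ref{prop:joint}, the upper limit in \eqref{eq:goal} is at most $\cK(\mu)$.

\textbf{Lower bound:} Let $\mathcal U$ be a finite $\varepsilon$-net of $[-1,1]^r$. For each $\sigma$, we use \eqref{eq:Delta} at the point of $\mathcal U$ closest to $(R(\sigma,\sigma^l))_l$. This gives
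\[
\log\widetilde Z_N\le\max_{u\in\mathcal U}F_u+N\xi''(1)\varepsilon^2/2+\log|\mathcal U|.
\]
Set $f_N(n)=N^{-1}\log\E\exp(-\sum_{u\in\mathcal U}n_uF_u)$. By Lemma~\ref{lem:dual} with $L=\sqrt{N\xi(1)}$,
\[
\frac1N\log\E\widetilde Z_N^{-r}\ge\min_nf_N(n)-r\xi''(1)\varepsilon^2/2-o(1),
\]
where $n$ ranges over the simplex of total mass $r$. The functions $f_N$ are convex on $\R^{\mathcal U}$. They are locally bounded uniformly in $N$, by Gaussian concentration and since $|\E F_u|\le CN$. Hence they are equicontinuous on the simplex. By Proposition~\ref{prop:joint}, applied to the nonzero coordinates of $n$, they converge pointwise there to a limit which is at least $\cK(\mu)$. The convergence is therefore uniform. Letting $\varepsilon\to0$ proves \eqref{eq:goal}.

\textbf{Conclusion:} The limit $\cK(\mu)$ is finite, since $\Lambda$ is finite and $\E\widetilde Z_N^{-r}\ge(\E\widetilde Z_N)^{-r}\ge\e^{-CN}$. By \eqref{eq:lip}, $\cK$ is Lipschitz for the total variation distance, so $\cI$ is continuous. This proves (i).

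For $r=2$, we parametrize $\mu$ by $q=\E[\tau_1\tau_2]$ and by the two conditional probabilities of $\{\tau_1=1\}$ given $\tau_1\tau_2$. Then $\Imean(q)$ is the minimum over $[0,1]^2$ of a jointly continuous function, so it is continuous. Moreover, every $\mu$ with overlap $q$ is a limit of types with overlap $q_N$. As there are polynomially many types, (ii) and the large deviation principles follow from (i) by compactness.
\end{proof}

\subsection{Lower bound on the joint moments}

\begin{lemma}\label{lem:lower}
In the setting of Proposition~\ref{prop:joint}, $\liminf_N\Lambda_N\ge\Lambda(n,\eta)$.
\end{lemma}

\begin{proof}
Fix $(Q,\zeta)\in\cA_k$. By continuity, we may assume that each $\zeta_j$ has finite support and an atom at $1$. For each $j$, take the cascade $w^j$ and the processes $z_{j,i}(\alpha)$, $y_j(\alpha)$ of \eqref{eq:rpc}, for $\zeta=\zeta_j$ and $q=Q_{jj}$. Call $\omega$ all this randomness. Let $(\bar z_{j,i})_{j\le k}$, $i\le N$, be independent centered Gaussian vectors with covariance $\xi'(Q)$. Set $\varphi(s)=N^{-1}\log\E\e^{-F_s}$, where
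\begin{multline*}
F_s=\sum_jn_j\E_\omega\log\sum_{\alpha,\sigma}w_\alpha^j\exp\Bigl(\sqrt sH_N(\sigma)+\sqrt{sN}\,y_j(\alpha)\\
+\sum_i\bigl(\eta_j(i)+\sqrt{1-s}\,(\bar z_{j,i}+z_{j,i}(\alpha))\bigr)\sigma_i\Bigr).
\end{multline*}
To differentiate $\varphi$, we use \eqref{eq:interp} for $H_N$ and $\bar z$, and integration by parts under $\E_\omega$ for the cascade processes. Write $R=R(\sigma,\sigma')$ and recall that $\Delta(1,1)=0$. We get
\[
\varphi'(s)=\frac12\bE\Bigl[\sum_{j,j'}n_jn_{j'}\langle\Delta(R,Q_{jj'})-\theta(Q_{jj'})\rangle_{j,j'}+\sum_jn_j\langle\Delta(R,q_{\alpha\alpha'})\rangle_j\Bigr]\ge-\frac12\sum_{j,j'}n_jn_{j'}\theta(Q_{jj'}).
\]
By \eqref{eq:rpc}, $\varphi(1)=\Lambda_N-\sum_jn_j\Theta(\zeta_j)$, and $\varphi(0)$ converges to the first term of \eqref{eq:P}. Thus $\liminf_N\Lambda_N\ge\cP_{n,\eta}(Q,\zeta)$.
\end{proof}

\subsection{Upper bound on the joint moments}

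We say that $(n',\eta')$, indexed by $\{1,\dots,K\}$, is a \emph{splitting} of $(n,\eta)$ if there is a map $\iota\colon\{1,\dots,K\}\to\{1,\dots,k\}$ such that $\eta'_a=\eta_{\iota(a)}$ and $\sum_{a:\iota(a)=j}n_a'=n_j$. Let $\bar\Lambda(n,\eta)$ be the supremum of $\Lambda(n',\eta')$ over all splittings. It also satisfies \eqref{eq:lip}.

\begin{lemma}\label{lem:upper}
In the setting of Proposition~\ref{prop:joint}, $\limsup_N\Lambda_N\le\bar\Lambda(n,\eta)$.
\end{lemma}

\begin{proof}
Permuting the sites does not change $\Lambda_N$, and modifying $\varepsilon N$ of the fields changes it by $O(\varepsilon)$. By \eqref{eq:lip}, we may thus assume that $(\eta(i))_{i\ge1}$ is a fixed sequence with some period $L$, and that $\eta$ is distributed as $\eta(i)$ for $i$ uniform in $\{1,\dots,L\}$.

\textbf{Cavity decomposition:} With $Y_\omega$ as in \eqref{eq:pert}, set $a_N=\log\E\e^{-\bar F_N}$, where
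\[
\bar F_N=\sum_jn_j\E_\omega\log\sum_\sigma\exp\Bigl(H_N(\sigma)+\sum_i\eta_j(i)\sigma_i+Y_\omega(\sigma)\Bigr).
\]
By Jensen's inequality, $0\le\bar F_N-\sum_jn_j\log Z_{N,j}\le Cs_N^2=o(N)$ for every realization of $H_N$. It is therefore enough to show that $\limsup_N(a_{N+L}-a_N)\le L\bar\Lambda(n,\eta)$.

Let $H'$, $z_1,\dots,z_L$ and $y$ be independent centered Gaussian processes on $\Sigma_N$. The covariance of $H'$ is $(N+L)\xi(NR/(N+L))$, that of each $z_i$ is $\xi'(R)$, and that of $y$ is $\theta(R)$. Uniformly in $|R|\le1$ and $|S|\le L$,
\[
(N+L)\,\xi\Bigl(\frac{NR+S}{N+L}\Bigr)=N\xi(R)+S\xi'(R)-L\theta(R)+O(1/N).
\]
By \eqref{eq:interp}, at the cost of an error $o(1)$, we can replace $H_{N+L}(\sigma,\epsilon)$ by $H'(\sigma)+\sum_{i\le L}\epsilon_iz_i(\sigma)$ in $a_{N+L}$, and $H_N$ by $H'+\sqrt Ly$ in $a_N$. Given $x$, the covariances of the perturbations for $N+L$ and $N$ spins differ by $O(N^{-1/2})$. Replacing the former by the latter therefore changes $\bar F_{N+L}$ by $o(1)$, uniformly in the Hamiltonian.

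Let $P_j$ be the probability measure proportional to $\exp(H'(\sigma)+\sum_{i\le N}\eta_j(i)\sigma_i)$. Let $G_{j,\omega}$ be the one proportional to $\e^{Y_\omega}P_j$, and write $\langle\cdot\rangle_{j,\omega}$ for the corresponding average over replicas. Define
\[
U=\sum_jn_j\E_\omega\log\Bigl\langle\prod_{i=1}^L2\cosh(\eta_j(i)+z_i(\sigma))\Bigr\rangle_{j,\omega},\qquad V=\sum_jn_j\E_\omega\log\bigl\langle\e^{\sqrt Ly(\sigma)}\bigr\rangle_{j,\omega}.
\]
If $\bar F'$ denotes $\bar F_N$ with $H'$ in place of $H_N$, we have shown that
\[
a_{N+L}-a_N=\log\frac{\E_{H'}[\e^{-\bar F'}\E_z\e^{-U}]}{\E_{H'}[\e^{-\bar F'}\E_y\e^{-V}]}+o(1)\le\sup_{P_1,\dots,P_k}\log\frac{\E_z\e^{-U}}{\E_y\e^{-V}}+o(1).
\]
From now on, $P_1,\dots,P_k$ are arbitrary deterministic measures depending on $N$. We work along a subsequence on which $\log(\E\e^{-U}/\E\e^{-V})$ tends to its upper limit, and we show that this limit is at most $L\bar\Lambda(n,\eta)$.

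\textbf{Projection on finitely many directions:} Fix $d\ge1$. The matrix $B=\sum_j\E_\omega\langle\hat\sigma\hat\sigma^{\mathsf T}\rangle_{j,\omega}$ is deterministic and positive semidefinite, with trace $k$. Let $\Pi$ be the orthogonal projection on its top $d$ eigenvectors. We identify the range of $\Pi$ with $\R^d$, and set $m(\sigma)=\Pi\hat\sigma$, a point of the closed unit ball $\mathbb B$ of $\R^d$. With $\bar G_j=\E_\omega G_{j,\omega}$,
\begin{equation}\label{eq:trace}
\sum_{j,j'}\sum_{\sigma,\sigma'}\bar G_j(\sigma)\bar G_{j'}(\sigma')\bigl(R(\sigma,\sigma')-m(\sigma)\cdot m(\sigma')\bigr)^2=\tr\bigl[((\mathrm{Id}-\Pi)B)^2\bigr]\le k^2/d.
\end{equation}
The kernel $R(\sigma,\sigma')-m(\sigma)\cdot m(\sigma')$ is positive semidefinite. We can thus write
\[
z_i(\sigma)=\bar z_i(m(\sigma))+z_i^\perp(\sigma),\qquad y(\sigma)=\bar y(m(\sigma))+y^\perp(\sigma),
\]
with independent centered Gaussian processes on the right. Here $\bar z_i$ and $\bar y$ are continuous on $\mathbb B$, do not depend on $N$, and have covariances $\xi'(m\cdot m')$ and $\theta(m\cdot m')$. Let $\bar U=\E_{z^\perp}U$ and $\bar V=\E_{y^\perp}V$. By Jensen's inequality, $\E\e^{-V}\ge\E\e^{-\bar V}$.

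Since $\cosh\ge1$,
\[
\Bigl|\frac{\partial U}{\partial z_i(\sigma)}\Bigr|\le\sum_jn_j\bar G_j(\sigma)\prod_{i'=1}^L\cosh(\eta_j(i')+z_{i'}(\sigma)),
\]
and these products are bounded in $L^2$. The covariance of $z_i^\perp$ is at most $\xi''(1)|R(\sigma,\sigma')-m(\sigma)\cdot m(\sigma')|$ in absolute value. The Gaussian Poincar\'e inequality and \eqref{eq:trace} then give $\E(U-\bar U)^2\le Cd^{-1/2}$, with $C$ independent of $d$. As $U,\bar U\ge0$ and $\E\e^{-\bar U}\ge\e^{-\E U}\ge1/C$, we conclude that
\begin{equation}\label{eq:projected}
\log\frac{\E\e^{-U}}{\E\e^{-V}}\le\log\frac{\E\e^{-\bar U}}{\E\e^{-\bar V}}+Cd^{-1/4}.
\end{equation}

\textbf{Limit of the Gibbs measures:} Let $\mathcal X$ be the compact space of pairs $((m^l)_{l\ge1},(R_{ll'})_{l,l'\ge1})$ such that $m^l\in\mathbb B$, $R_{ll}=1$, and $(R_{ll'}-m^l\cdot m^{l'})$ is positive semidefinite. Let $\cL_{N,j}$ be the law of $((m(\sigma^l)),(R(\sigma^l,\sigma^{l'})))$ under $\E_X\langle\cdot\rangle_{j,\omega}$. It depends on $x$, so it is a random element of the compact space $\cM(\mathcal X)$. Along a further subsequence, it converges in distribution to some $\cL_j$, for each $j$.

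Apply \eqref{eq:pin} to a basis of the range of $\Pi$, and \eqref{eq:ggN} to a countable dense family of continuous functions. We find that almost every realization $\cL$ of $\cL_j$ has the following properties:
\begin{itemize}
\item it is invariant under finite permutations of the replicas;
\item all the $m^l$ are equal to a single random vector $m$;
\item identity \eqref{eq:gg} holds for every bounded measurable function $f$ of $m$ and $(R_{ll'})_{l,l'\le\ell}$.
\end{itemize}
Fix such an $\cL$, and let $\zeta$ be the law of $R_{12}$. Reweight $\cL$ by a bounded probability density depending on $m$ only. By the case $\ell=1$ of \eqref{eq:gg}, $R_{12}$ still has law $\zeta$. By the general case, $R$ is still a GG array. Its law is therefore unchanged, which means that $m$ and $R$ are independent under $\cL$. Consequently, for almost every value of $m$, the array $(R_{ll'}-|m|^2)$ is a GG array. Positivity then gives $\supp\zeta\subset[|m|^2,1]$.

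\textbf{Limit of the cavity terms:} Fix a realization of the continuous functions $\bar z_i$, and consider
\begin{equation}\label{eq:cavterm}
\E_X\E_{z^\perp}\log\Bigl\langle\prod_{i=1}^L2\cosh\bigl(\eta_j(i)+\bar z_i(m(\sigma))+z_i^\perp(\sigma)\bigr)\Bigr\rangle_{j,\omega}.
\end{equation}
We argue as in \cite[Theorem~1.3]{Pan}. We truncate the product, which costs a uniformly small error because the Gaussian variables have bounded means and variances. We then approximate the logarithm by a polynomial, expand its powers using replicas, and integrate over $z^\perp$. This shows that, for each $\varepsilon>0$, there is a continuous function $f_\varepsilon$ on $\mathcal X$ such that \eqref{eq:cavterm} is within $\varepsilon$ of $\int f_\varepsilon\,\dd\cL_{N,j}$, for all $N$ and $x$.

The same approximation holds for a Ruelle cascade with a constant vector $m$ and $q=|m|^2$, for which the exact value is given by \eqref{eq:rpc}. Recall that $m$ and $R$ are independent under $\cL$, and that the law of a GG array is continuous in $\zeta$. It follows that $\int f_\varepsilon\,\dd\cL$ is within $\varepsilon$ of
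\[
\int\sum_{i=1}^L\Phi_\zeta\bigl(|m|^2,\eta_j(i)+\bar z_i(m)\bigr)\,\dd\cL.
\]
The term $\bar V$ is treated in the same way, with the second identity in \eqref{eq:rpc}.

Let $\pi_j$ be the law of $(m,\zeta)$ obtained by sampling first $\cL_j$ and then $m$. The measure $\pi=\sum_jn_j\delta_j\otimes\pi_j$ lives on the compact set of triples $(j,m,\zeta)$ with $\supp\zeta\subset[|m|^2,1]$. For every realization of $\bar z$ and $\bar y$, we have proved that
\[
\bar U\to\sum_{i=1}^L\int\Phi_\zeta\bigl(|m|^2,\eta_j(i)+\bar z_i(m)\bigr)\,\dd\pi,\qquad \bar V\to\int\bigl(\sqrt L\,\bar y(m)+L\Theta(\zeta)\bigr)\,\dd\pi.
\]
We use bounded convergence for $\e^{-\bar U}$ and Fatou's lemma for $\e^{-\bar V}$. The upper limit of $L^{-1}\log(\E\e^{-\bar U}/\E\e^{-\bar V})$ is then at most
\[
\E_\eta\log\E_{\bar z}\exp\Bigl(-\int\Phi_\zeta(|m|^2,\eta_j+\bar z_1(m))\,\dd\pi\Bigr)+\int\Theta(\zeta)\,\dd\pi-\frac12\iint\theta(m\cdot m')\,\dd\pi\,\dd\pi.
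\]
This expression is weakly continuous in $\pi$. If $\pi$ has finite support, it is the functional \eqref{eq:P} of a splitting of $(n,\eta)$, with $Q$ the Gram matrix of the points $m$. Approximating each $\pi_j$ by finitely supported probability measures, we see that it is at most $\bar\Lambda(n,\eta)$. We conclude by letting $d\to\infty$ in \eqref{eq:projected}.
\end{proof}

\subsection{Absence of splitting}

\begin{lemma}\label{lem:merge}
For every splitting $(n',\eta')$ of $(n,\eta)$, we have $\Lambda(n',\eta')\le\Lambda(n,\eta)$.
\end{lemma}

By \eqref{eq:lip}, we may assume that no coordinate of $\eta$ vanishes almost surely. In this subsection we work only with the splitting, so we drop the primes and use indices $a,b\le K$.

Let $\xi^*(y)=\max_{|x|\le1}(xy-\xi(x))$. This function is convex and $C^1$, and satisfies $\xi^*(y)\ge\max(0,|y|-\xi(1))$ and $\xi^*(\xi'(q))=\theta(q)$. Its derivative $\fq$ is the inverse of $\xi'$ on $[-T,T]$, and equals $\pm1$ outside this interval. For $v\in\R^K$ and $\rho\in\cM([0,T])$, set
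\[
\cE(v,\rho)=\frac12\Bigl(\xi(1)-|v|^2+\int\xi^*(|v|^2+t)\,\rho(\dd t)\Bigr)\ge0.
\]
Let $g$ be a standard Gaussian vector in $\R^K$. For $\lambda\in(0,1]$, define the following function of $(v_a,\rho_a)_{a\le K}$:
\[
\cP_\lambda=\E_\eta\log\E_g\exp\Bigl(-\sum_an_a\psi_{\rho_a}(\eta_a+v_a\cdot g)\Bigr)-\sum_an_a\cE(v_a,\rho_a)-\frac\lambda2\sum_{a,b}n_an_b\,\xi^*\Bigl(\frac{v_a\cdot v_b}\lambda\Bigr).
\]
It is jointly continuous in $\lambda$ and its arguments, and tends to $-\infty$ as $\max_a|v_a|\to\infty$. It thus has a maximizer.

\begin{lemma}\label{lem:maximizer}
Let $\lambda<1$ and let $(v_a,\rho_a)_{a\le K}$ maximize $\cP_\lambda$. Then:
\begin{enumerate}
\item $\supp\rho_a\subset[0,T-|v_a|^2]$ and $v_a\cdot v_b=\lambda\xi'(\hat Q_{ab})$, for a positive semidefinite matrix $\hat Q$ with $\hat Q_{aa}\le1$;
\item $(v_a,\rho_a)=(v_b,\rho_b)$ whenever $\eta_a=\eta_b$ almost surely.
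\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:merge}]
To $(Q,\zeta)\in\cA_K$ we associate vectors $v_a$ with Gram matrix $\xi'(Q)$, and the images $\rho_a$ of $\zeta_a$ under $q\mapsto\xi'(q)-\xi'(Q_{aa})$. By \eqref{eq:shift} and the identity $2\Theta(\zeta)=\theta(1)-\int\theta\,\dd\zeta$,
\[
\Phi_{\zeta_a}(Q_{aa},x)-\Theta(\zeta_a)=\psi_{\rho_a}(x)+\cE(v_a,\rho_a).
\]
Hence $\cP_1$ coincides with \eqref{eq:P} at associated points.

Take a limit point of maximizers of $\cP_\lambda$ as $\lambda\uparrow1$. It exists by Lemma~\ref{lem:maximizer}(i), and it maximizes $\cP_1$. Again by (i), it is associated with an element of $\cA_K$, which therefore maximizes \eqref{eq:P}. By (ii), two indices coming from the same original index have the same row in $Q$ and the same measure $\zeta_a$. Merging them gives an element of $\cA_k$ with the same value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:maximizer}]
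Let $\varpi(\eta,g)$ be proportional to $\exp(-\sum_bn_b\psi_{\rho_b}(\eta_b+v_b\cdot g))$, normalized so that $\E_g\varpi=1$. Write $\bE[\,\cdot\,]=\E[\varpi\,\cdot\,]$. Keeping the maximizer fixed, define
\[
\cG_a(v,\rho)=\bE\,\psi_\rho(\eta_a+v\cdot g)+\cE(v,\rho)+\lambda\sum_bn_b\,\xi^*(v_b\cdot v/\lambda),\qquad \cF_a(v)=\min_{\rho\in\cM([0,T])}\cG_a(v,\rho),
\]
for $v$ in the linear span $E$ of $v_1,\dots,v_K$. By \ref{P2}, the minimum is attained at a unique $\rho(v)$, which is continuous in $v$. By the envelope theorem, $\cF_a$ is $C^1$, with gradient $\nabla_v\cG_a(v,\rho(v))$. It is coercive on $E$, because of the last term of $\cG_a$.

At the maximizer, the first derivatives of $\cP_\lambda$ in $(v_a,\rho_a)$ are $-n_a$ times those of $\cG_a$. Since $\cG_a$ is convex in $\rho$, it follows that $\rho_a=\rho(v_a)$ and that $v_a$ is a critical point of $\cF_a$. The function $\cG_a$ depends on $a$ only through $\eta_a$. For (ii), it thus suffices to show that $\cF_a$ has only one critical point.

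\textbf{First order conditions:} Fix $a$ and $v\in E$, and let $\rho=\rho(v)$. Set
\[
M=\psi_\rho'(\eta_a+v\cdot g),\qquad S=\psi_\rho''(\eta_a+v\cdot g),\qquad \gamma(t)=\bE\,\Gamma_\rho(t,\eta_a+v\cdot g).
\]
The function $\gamma$ is nondecreasing and smaller than $1$. Moreover, $\gamma(0)=\bE M^2>0$, because $\eta_a+v\cdot g$ is not almost surely zero. By \ref{P3}, $\rho$ is supported by the minimizers on $[0,T]$ of
\[
D(t)=\xi^*(|v|^2+t)-\int_0^t\gamma,\qquad\text{where}\quad D'(t)=\fq(|v|^2+t)-\gamma(t).
\]
At a minimizer $t>0$ we have $D'(t)\le0$, hence $\fq(|v|^2+t)<1$. Therefore,
\begin{equation}\label{eq:supp}
|v|^2+t<T\quad\text{and}\quad D'(t)=0\qquad\text{for all }t\in\supp\rho\setminus\{0\}.
\end{equation}
Let $\kappa=\int D'\,\dd\rho=\rho(\{0\})D'(0)$. Then
\begin{equation}\label{eq:kappa}
\kappa\ge0,\qquad\text{and}\qquad\kappa>0\ \Longrightarrow\ |v|^2>\xi'(\bE M^2).
\end{equation}
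By \ref{P3}, we also have $\kappa=\int\fq(|v|^2+t)\,\rho(\dd t)-1+\bE S$. We write $M_b,S_b,\kappa_b$ for these quantities when $(a,v)$ is replaced by $(b,v_b)$. Since $\nabla_g\log\varpi=-\sum_bn_bM_bv_b$, Gaussian integration by parts yields
\begin{equation}\label{eq:grad}
\nabla\cF_a(v)=\kappa v+\sum_bn_b\bigl(\fq(v_b\cdot v/\lambda)-\bE[MM_b]\bigr)v_b.
\end{equation}

\textbf{The Gram matrix:} Let $A_{ab}=v_a\cdot v_b$, $\hat Q_{ab}=\bE[M_aM_b]\in(-1,1)$ and $\hat A=\lambda\xi'(\hat Q)$. The function $\cP_\lambda$ depends on the vectors only through $A$, and $\hat A$ is positive semidefinite. So the derivative of $\cP_\lambda$ in the direction $\hat A-A$ is nonpositive. By Gaussian interpolation, twice this derivative equals
\[
\sum_{a,b}n_an_b(\hat A_{ab}-A_{ab})\bigl(\fq(\hat A_{ab}/\lambda)-\fq(A_{ab}/\lambda)\bigr)+\sum_an_a\kappa_a(A_{aa}-\hat A_{aa}).
\]
Every term is nonnegative, by monotonicity of $\fq$ and by \eqref{eq:kappa}. As $\fq$ is strictly increasing on $(-T,T)$, we get $A=\hat A$. Together with \eqref{eq:supp}, this proves (i).

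\textbf{Stability at a critical point:} From now on, $v$ is any critical point of $\cF_a$. Apply $\lambda\xi'$ to the Gram matrix of $(M_1,\dots,M_K,M)$ under $\bE$. The result is positive semidefinite and extends $A$. Hence there is $\hat v\in E$ with
\[
v_b\cdot\hat v=\lambda\xi'(\bE[MM_b])\quad\text{for all }b,\qquad|\hat v|^2\le\lambda\xi'(\bE M^2).
\]
Taking the scalar product of \eqref{eq:grad} with $v-\hat v$ gives
\[
0=\kappa\,v\cdot(v-\hat v)+\sum_bn_b\bigl(\fq(v_b\cdot v/\lambda)-\fq(v_b\cdot\hat v/\lambda)\bigr)\,v_b\cdot(v-\hat v).
\]
Again every term is nonnegative, since $\kappa>0$ implies $|v|>|\hat v|$. Thus $v=\hat v$. As $\lambda<1$, it follows that
\begin{equation}\label{eq:gap}
\fq(|v|^2)<\bE M^2.
\end{equation}

In other words, $D'(0)<0$. So $t_0=\min\supp\rho$ is positive, and by \eqref{eq:supp} it is an interior minimizer of $D$. The conditions $D'(t_0)=0$ and $D''(t_0)\ge0$ give $\xi''(\gamma(t_0))\gamma'(t_0)\le1$. On $[0,t_0]$, the Parisi equation is the backward heat equation, so $\partial_x^2\Psi_\rho(t,X_t)$ is a martingale there. Hence $\gamma'(t_0)\ge\bE S^2$, and
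\[
\xi''(\bE M^2)\,\bE S^2\le1.
\]
The same inequality holds for $(M_b,S_b)$, since $v_b$ is a critical point of $\cF_b$. By the Cauchy--Schwarz inequality, $\xi''(\bE[MM_b])\,\bE[SS_b]\le1$.

Set $c_b=\lambda^{-1/2}\bE[SS_b]$. Then $c_b>\bE[SS_b]$ and $c_b\lambda\xi''(\bE[MM_b])<1$. Near $v_b\cdot v=\lambda\xi'(\bE[MM_b])$, the derivative of $y\mapsto\lambda\xi^*(y/\lambda)$ is the inverse function of $\lambda\xi'$. Therefore,
\begin{equation}\label{eq:strict}
y\mapsto\lambda\xi^*(y/\lambda)-c_by^2/2\quad\text{is strictly convex near }v_b\cdot v.
\end{equation}

\textbf{Critical points are strict local minima:} Let $w\in E\setminus\{0\}$ be small, and set $v^s=v+sw$ for $s\in[0,1]$. We use \eqref{eq:gap}, the continuity of $\rho(\cdot)$ and the monotonicity of $\gamma$. They give $\delta>0$, independent of $w$, such that the functions $D$ associated with $v^0$ and $v^1$ have negative derivative on $[0,2\delta]$. By \eqref{eq:supp}, for $w$ small enough, the measures
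\[
\bar\rho_0=\rho(v^0)^{+|v^0|^2},\qquad\bar\rho_1=\rho(v^1)^{+|v^1|^2},\qquad\bar\rho_s=(1-s)\bar\rho_0+s\bar\rho_1
\]
are supported in $[|v|^2+\delta,T]$, while $|v^s|^2<|v|^2+\delta$.

Let $\rho^s$ be the translate of $\bar\rho_s$ by $-|v^s|^2$, and set $\varphi(s)=\cG_a(v^s,\rho^s)$ and $f(s,t,x)=\Psi_{\bar\rho_s}(t,x)$. By \eqref{eq:shift},
\begin{equation}\label{eq:phi}
\varphi(s)=J(s)+\lambda\sum_bn_b\,\xi^*(v_b\cdot v^s/\lambda)+(\text{an affine function of }s),
\end{equation}
where $J(s)=\bE f(s,|v^s|^2,\eta_a+v^s\cdot g)$. The function $f$ is jointly convex in $(s,x)$ by \ref{P2}, and $\partial_tf=-\frac12\partial_x^2f$ for $t<|v|^2+\delta$. By \ref{P1}, for $w$ small enough,
\begin{equation}\label{eq:cb}
\bE\bigl[S_b\,\partial_x^2f(s',|v^s|^2,\eta_a+v^s\cdot g)\bigr]\le c_b\qquad\text{for all }s,s'\in[0,1]\text{ and }b\le K.
\end{equation}

We claim that $J(s)+\frac12\sum_bn_bc_b(v_b\cdot v^s)^2$ is convex. Mollifying $f$ in its first variable preserves joint convexity, the heat equation and \eqref{eq:cb}. To prove the claim, we may therefore assume that $f$ is smooth in $s$. Let $\partial_w$ denote the derivative in $g$ in the direction $w$. Evaluating $f$ at $(s,|v^s|^2,\eta_a+v^s\cdot g)$ and integrating by parts, we get
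\[
J'(s)=\E\bigl[\varpi\bigl(\partial_sf-(v^s\cdot w)\partial_x^2f+(w\cdot g)\partial_xf\bigr)\bigr]=\E\bigl[\varpi\,\partial_sf+\partial_w\varpi\,\partial_xf\bigr].
\]
The functions $\partial_sf$ and $\partial_xf$ solve the same heat equation, so the computation can be repeated. Let $\chi=\partial_w\log\varpi$, so that $\partial_w\chi=-\sum_bn_b(v_b\cdot w)^2S_b$. Then
\[
J''(s)=\bE\bigl[\partial_s^2f+2\chi\,\partial_s\partial_xf+\chi^2\partial_x^2f\bigr]-\sum_bn_b(v_b\cdot w)^2\,\bE[S_b\,\partial_x^2f].
\]
The first expectation is nonnegative by joint convexity, and the claim follows from \eqref{eq:cb}.

Since $v_b\cdot w\ne0$ for some $b$, the claim, \eqref{eq:strict} and \eqref{eq:phi} show that $\varphi$ is strictly convex. Moreover, $\varphi(0)=\cF_a(v)$ and $\varphi(s)\ge\cF_a(v^s)=\cF_a(v)+o(s)$. The right derivative of $\varphi$ at $0$ is thus nonnegative, and
\[
\cF_a(v+w)=\varphi(1)>\varphi(0)=\cF_a(v).
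\]

\textbf{Uniqueness:} By the finite-dimensional mountain pass theorem \cite[Theorem~II.1.1]{Struwe}, a coercive $C^1$ function with two strict local minima has a critical point which is not a strict local minimum. We have just seen that $\cF_a$ has no such point. It therefore has only one critical point, which proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:sk}}\label{sec:sk}

Let $\xi(x)=\beta^2x^2/2$, with $\beta<1$ and $h=0$. Since $H_N(-\sigma)=H_N(\sigma)$, we may assume that $q\ge0$. Let $q_N\to q$ be possible values of the overlap, and set $p_N=(1+q_N)/2$ and $p=(1+q)/2\ge1/2$. We have $\nu_N(\{q_N\})=W_N/Z_N^2$, where
\begin{equation}\label{eq:W}
W_N=\sum_{R(\sigma^1,\sigma^2)=q_N}\e^{H_N(\sigma^1)+H_N(\sigma^2)},\qquad \E W_N=(\E Z_N)^2\,\e^{-N\Iann(q)+o(N)}.
\end{equation}

For $b\in\R$, let $Z_N(b)=\sum_\sigma\exp(H_N(\sigma)+b\sum_{i\le Np_N}\sigma_i)$. Then $\E Z_N(b)=(\cosh b)^{Np_N}\E Z_N$. Also, $\delta(Z_N(b))=\log\E\e^{N\beta^2R^2/2}$, where $NR$ is a sum of $N$ independent signs and $0\le\E R=p_N\tanh^2b\le b^2$. With $z$ standard Gaussian, Hoeffding's lemma gives
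\[
\E\e^{N\beta^2R^2/2}=\E\e^{\beta\sqrt NzR}\le\E\e^{\beta\sqrt Nz\E R+\beta^2z^2/2}.
\]
Therefore,
\begin{equation}\label{eq:deltaZ}
\delta(Z_N(b))\le\frac{N\beta^2b^4}{2(1-\beta^2)}+C.
\end{equation}
Taking $b=0$ and using \eqref{eq:chen}, we recover the known estimate $\E\log Z_N=\log\E Z_N+O(1)$.

\subsection{Typical overlap distribution}

\begin{proof}[Proof of Theorem~\ref{thm:sk}(i)]
By Gaussian concentration and a union bound, almost surely, $\log\nu_N(\{q'\})$ is within $o(N)$ of its mean for all the $N+1$ possible values $q'$. In view of \eqref{eq:W}, it suffices to study
\[
d_N=N^{-1}(\E\log W_N-\log\E W_N)\le0
\]
along arbitrary sequences $q_N\to q$. We show that $d_N\to0$ if $2p\beta\le1$. If $2p\beta>1$, we show that $\limsup_Nd_N$ is at most a negative constant depending only on $\beta$ and $q$.

For a pair with overlap $q_N$, set $\sigma^\pm=(\sigma^1\pm\sigma^2)/2$. These vectors have complementary supports, and that of $\sigma^+$ has size $Np_N$. Given a second pair $(\tilde\sigma^1,\tilde\sigma^2)$, let $R_{xy}=\sigma^x\cdot\tilde\sigma^y/N$ for $x,y\in\{+,-\}$. The covariance of the process $H_N(\sigma^1)+H_N(\sigma^2)$ is then $2\beta^2N|R|^2$, where $|R|^2=\sum_{x,y}R_{xy}^2$. We write $\Av$ for the uniform average over one or two such pairs.

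\textbf{Case $2p\beta\le1$:} By \eqref{eq:chen}, it is enough to show that $\delta(W_N)=\log\Av\e^{2\beta^2N|R|^2}$ is $o(N)$. Write $p_+=p_N$ and $p_-=1-p_N$. The proportion of sites in the supports of both $\sigma^x$ and $\tilde\sigma^y$ has the form $\pi_{xy}=p_xp_y+xy\,c$, for some real $c$. By Stirling's formula and Pinsker's inequality, each value of $c$ has probability at most $(N+1)^C\e^{-8Nc^2}$. Given the supports, the variables $NR_{xy}$ are independent sums of $N\pi_{xy}$ uniform signs.

Let $t=(t_{xy})$ and $\phi_{xy}=\log\cosh t_{xy}\ge0$. Optimizing over $c$, we get, uniformly for bounded $t$,
\begin{align*}
\frac1N\log\Av\e^{Nt\cdot R}&\le\sum_{x,y}p_xp_y\phi_{xy}+\frac1{32}\Bigl(\sum_{x,y}xy\,\phi_{xy}\Bigr)^2+o(1)\\
&\le p^2\sum_{x,y}\Bigl(\phi_{xy}+\frac{\phi_{xy}^2}4\Bigr)+o(1).
\end{align*}
In the last step we used $(\sum xy\,\phi_{xy})^2\le2\sum\phi_{xy}^2$ and $p\ge1/2$.

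For $t\ge0$, $\phi=\log\cosh t$ and $u=\tanh t$,
\[
\frac{\dd}{\dd t}\Bigl(\phi+\frac{\phi^2}4\Bigr)=u+\sum_{j\ge1}\frac{u^{2j+1}}{4j}\le\sum_{j\ge0}\frac{u^{2j+1}}{2j+1}=t.
\]
So the previous bound is at most $p^2|t|^2/2+o(1)$. By Chernoff's inequality, each value of $R$ has probability at most $\exp(-N|R|^2/(2p^2)+o(N))$. There are polynomially many values and $2\beta^2\le1/(2p^2)$, hence $\delta(W_N)=o(N)$.

\textbf{Case $2p\beta>1$:} We use a replica symmetric interpolation. Let $\varepsilon>0$, let $z_i$ be independent standard Gaussian variables, and set
\[
X^s=\sqrt s\,\bigl(H_N(\sigma^1)+H_N(\sigma^2)\bigr)+\sqrt{(1-s)\varepsilon}\sum_iz_i\sigma_i^+,\qquad\varphi(s)=\frac1N\E\log\Av\e^{X^s-\frac12\Var X^s}.
\]
Then $\varphi(1)=d_N$. With $\langle\cdot\rangle$ the interpolating Gibbs average over two pairs,
\[
\varphi'(s)=\tfrac12\E\langle\varepsilon R_{++}-2\beta^2|R|^2\rangle\le\varepsilon^2/(16\beta^2).
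\]
Under $\Av$, the law of $\sigma^+$ is a product measure, in which each coordinate is nonzero with probability $p_N$, conditioned on an event of probability at least $1/(N+1)$. Hence
\[
\varphi(0)\le\E\log(1+pY)+o(1),\qquad Y=\e^{-\varepsilon/2}\cosh(\sqrt\varepsilon z_1)-1.
\]
We have $\E Y=0$, $\E Y^2=\cosh\varepsilon-1$ and $\E|Y|^3=O(\varepsilon^3)$. Since $\log(1+y)\le y-y^2/2+y^3/3$ for $y>-1$,
\[
\limsup_Nd_N\le\varepsilon^2\Bigl(\frac1{16\beta^2}-\frac{p^2}4\Bigr)+O(\varepsilon^3),
\]
which is negative for small $\varepsilon$.
\end{proof}

\subsection{Mean overlap distribution}

\begin{proof}[Proof of Theorem~\ref{thm:sk}(ii)]
The law of $H_N$ is invariant under permutations and sign changes of the coordinates. So all pairs with overlap $q_N$ have the same mean Gibbs weight. Take $\sigma^1=(1,\dots,1)$, and let $\sigma^2$ be equal to $1$ exactly on the first $Np_N$ sites. By \eqref{eq:plant} and \eqref{eq:W},
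\begin{equation}\label{eq:meanSK}
\Imean(q)-\Iann(q)=-\lim_{N\to\infty}\frac1N\log\bigl((\E Z_N)^2\,\E\widetilde Z_N^{-2}\bigr).
\end{equation}
Here
\[
\widetilde Z_N=\sum_\sigma\e^{H_N(\sigma)+N\beta^2(m_+^2+m_-^2)},\qquad m_+=\frac1N\sum_{i\le Np_N}\sigma_i,\qquad m_-=\frac1N\sum_{i>Np_N}\sigma_i.
\]

For every $b\in\R$, we have $\beta^2m_+^2\ge bm_+-b^2/(4\beta^2)$, so $\widetilde Z_N\ge\e^{-Nb^2/(4\beta^2)}Z_N(b)$. By \eqref{eq:chen}, \eqref{eq:deltaZ} and \eqref{eq:meanSK},
\[
\Imean(q)-\Iann(q)\ge\sup_{b\in\R}\Bigl\{2p\log\cosh b-\frac{b^2}{2\beta^2}-\frac{3\beta^2b^4}{2(1-\beta^2)}\Bigr\}.
\]
The supremum is nonnegative. Taking $b$ small shows that it is positive if $2p\beta^2>1$.

Now suppose that $2p\beta^2\le1$. By Hoeffding's inequality, under the uniform measure on $\Sigma_N$, each value of $(m_+,m_-)$ has probability at most $\exp(-N(m_+^2+m_-^2)/(2p)+o(N))$. Thus $\E\widetilde Z_N\le\e^{o(N)}\E Z_N$. Since $\E\widetilde Z_N^{-2}\ge(\E\widetilde Z_N)^{-2}$, identity \eqref{eq:meanSK} gives $\Imean(q)\le\Iann(q)$, which completes the proof.
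\end{proof}

\end{document}
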